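\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[lmargin=3.2cm,rmargin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\DeclareMathOperator{\ord}{ord}

\title{On the Kronheimer-Mrowka invariant of closed braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gong computed the Kronheimer-Mrowka invariant $s^\sharp$, and its refinements $s^\sharp_\pm$, for algebraic knots, torus links, and connected sums of quasi-positive knots with torus knots. Her proof constructs a nodal complex curve for each of these links. We give a short proof in which no such curve has to be constructed.

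The proof rests on one Bennequin-type inequality for smoothly immersed surfaces, and on the fact that the square of a braid generator can be created either by two bands or by one double point. The same inequality yields Gong's criterion for nodal curves, her bounds for quasi-positive knots, and the invariants $s^\sharp_I$ of torus links.
\end{abstract}

\maketitle

\section{Introduction}

The concordance invariant $s^\sharp$ was defined by Kronheimer and Mrowka in \cite{gtri} as an instanton counterpart of Rasmussen's invariant $s$ \cite{rasmussen}. In \cite{gong}, Gong split it into two pieces, extended these to links, and computed them for several families, finding that $s^\sharp$ is neither equal to $s$ nor additive. The purpose of this paper is to give a simpler proof of her computations.

To a link $L$ the theory assigns a free $\qq[[\lambda]]$-module $I'(L)$, and to an immersed cobordism $\Sigma$ it assigns a map $\psi^\sharp(\Sigma)$. We write $g(\Sigma)$ for the total genus of $\Sigma$, $p(\Sigma)$ for its number of positive double points, and $\ord v=\sup\{k : v\in\lambda^kI'(L)\}$. For the unknot $U$ the module has a basis $u_+,u_-$. For the unlink $U_l$ it has a basis $u_I=u_{i_1}\otimes\dots\otimes u_{i_l}$, where $I\in\{\pm1\}^l$.

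\begin{defn}[Gong]\label{defn}
Let $L$ be a link with $l$ components. Using a connected immersed cobordism $\Sigma:U\to L$ of even genus, set
\[s^\sharp_\pm(L)=g(\Sigma)+p(\Sigma)-\ord\psi^\sharp(\Sigma)(u_\pm),\qquad s^\sharp(L)=s^\sharp_+(L)+s^\sharp_-(L).\]
Using instead a component-preserving immersed cobordism $\Sigma:U_l\to L$, all of whose components have even genus, set
\[s^\sharp_I(L)=g(\Sigma)+p(\Sigma)-\ord\psi^\sharp(\Sigma)(u_I).\]
\end{defn}

Let $g_4(L)$ be the least genus of a connected, smoothly embedded surface in $B^4$ with boundary $L$. The main theorem is the following.

\begin{thm}\label{main}
Suppose that $L$ is one of the following:
\begin{enumerate}[\rm (a)]
\item the link of an isolated singular point of a complex plane curve, other than the Hopf link;
\item the connected sum of a quasi-positive knot and a non-trivial algebraic knot;
\item the boundary of a complex curve in a ball in $\cc^2$ which is irreducible in the ball and whose only singularity there is one transverse double point.
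\end{enumerate}
Then
\[s^\sharp_+(L)=g_4(L),\qquad s^\sharp_-(L)=g_4(L)-1,\qquad s^\sharp(L)=2g_4(L)-1.\]
In case {\rm (c)}, $g_4(L)$ is the genus of a nearby smooth complex curve.
\end{thm}

Part (c) is \cite[Lemma 1.5]{gong}. Part (a) includes the non-trivial algebraic knots and the right-handed torus links $T_{a,b}\neq T_{2,2}$ with $a,b\geq2$, so (a) and (b) contain \cite[Corollaries 5.3, 5.4 and 5.6]{gong}. For example, $s^\sharp(T_{2,3})=1$ although $s(T_{2,3})=2$, and $s^\sharp(T_{2,3}\#T_{2,3})=3$.

We will deduce the theorem from a single inequality. A \emph{filling} of $L$ is an immersed surface $F$ in $B^4$ with boundary $L$ and no closed components. We view it as a cobordism from the empty link, and set
\[m(F)=\ord\psi^\sharp(F)(1),\qquad e(F)=2p(F)-\chi(F).\]

\begin{propn}\label{key}
Let $L$ be the closure of an $n$-strand braid with exponent sum $w$. Then every filling $F$ of $L$ satisfies
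\[2m(F)\leq e(F)-(w-n).\]
\end{propn}

We call $F$ \emph{sharp} if $e(F)=w-n$ for some braid with closure $L$. A sharp filling therefore has $m(F)=0$, and sharpness is checked by counting. The invariant $s^\sharp_+$ is read off from connected fillings of even genus, and $s^\sharp_-$ from those of odd genus. In cases (a) and (b) we will find a quasi-positive braid containing $\sigma_1^2$. Creating this square by two bands, or else by one double point, gives a sharp filling of each parity.

The proposition also gives the other two computations that Gong obtains from complex curves, \cite[Proposition 1.8 and Theorem 1.9]{gong}.

\begin{propn}\label{qp}
Let $K$ be a quasi-positive knot and let $g=g_4(K)$. For even $g$ we have $s^\sharp_+(K)=g$ and $s^\sharp_-(K)\in\{g-1,g\}$. For odd $g$ we have $s^\sharp_-(K)=g-1$ and $s^\sharp_+(K)\in\{g,g+1\}$.
\end{propn}

\begin{thm}\label{torus}
Let $a,b\geq2$ be coprime, let $d\geq1$, and let $\nu(I)$ count the entries of $I\in\{\pm1\}^d$ equal to $-1$. Then
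\[s^\sharp_I(T_{ad,bd})=d\,\frac{(a-1)(b-1)}2+ab\binom d2-\nu(I).\]
\end{thm}

When $(a-1)(b-1)/2$ is odd, this corrects the formula displayed in the arXiv version of \cite{gong}; see Remark \ref{slip}.

Like Gong's proof, ours relies on a non-vanishing theorem of Kronheimer and Mrowka \cite[Section 5.4]{khgfi}, which we do not reprove. Gong applies it to smooth and nodal complex curves bounding the given link. She therefore needs its extension to links, and she has to produce the curves, remove their unwanted singularities, and prove that they are irreducible in the ball. We need the theorem only for torus knots, and none of these steps occurs. No result of \cite{gong} is used.

Several of the ideas come from earlier work. Comparing a handle with a double point is the mechanism of \cite[Lemma 5.1]{gong}, and goes back to \cite{obstruction}. Enlarging a braid to a torus braid is how Rudolph proved the slice-Bennequin inequality \cite{rudolph93}, and enlarging a piece of a curve to a smooth projective curve is familiar from the local Thom conjecture \cite{gtes,rudolph93}. The closest result to Proposition \ref{key} is Iida's inequality $w-n\leq s^\sharp(K)$ for knots \cite{iida}, which he deduces from Gong's values for torus knots. Daemi, Imori, Sato, Scaduto and Taniguchi compute $s^\sharp$ for further classes of knots using equivariant instanton theory, but their treatment of torus knots and quasi-positive knots also starts from Gong's results \cite[Theorem 4.24]{disst}. Here the order is reversed. By enlarging the braid in two ways at once, we obtain the inequality first, for all immersed fillings, and the computations follow from it.

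\section{Background}

Links and surfaces are oriented, and immersions have only transverse interior double points. The genus, Euler characteristic and components of an immersed surface are those of its domain. Cobordisms lie in $[0,1]\times\rr^3\subset[0,1]\times S^3$. A surface in $B^4$ becomes a cobordism from the empty link once we delete a small ball and an arc that miss it. We write $\sim$ for equality up to a unit of $\qq[[\lambda]]$.

The instanton homology $I^\sharp(L;\Gamma)$ of \cite[Section 3.1]{gtri} is a finitely generated module over $\qq[u,u^{-1}]$. The completion of this ring at $u=1$ is $\qq[[\lambda]]$, where $\lambda^2=u^{-1}(u-1)^2$, and $I'(L)$ is the completed module modulo torsion. We recall three formal properties from \cite[Sections 3.1 and 4.1]{gtri}. They do not depend on the comparison of $s^\sharp$ with $s$ attempted in that paper.

\begin{enumerate}[(F1)]
\item We have $\psi^\sharp(\Sigma'\circ\Sigma)\sim\psi^\sharp(\Sigma')\psi^\sharp(\Sigma)$ and $I'(\emptyset)=\qq[[\lambda]]$.
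\item The standard disk $D:\emptyset\to U$ and the standard genus one cobordism $H:U\to U$ satisfy
\[\psi^\sharp(D)(1)=u_+,\qquad\psi^\sharp(H)(u_+)=2u_-,\qquad\psi^\sharp(H)(u_-)=2\lambda^2u_+.\]
\item If $\Sigma$ and $\Sigma'$ are homotopic relative to the boundary, then
\[\lambda^{p(\Sigma')}\psi^\sharp(\Sigma)\sim\lambda^{p(\Sigma)}\psi^\sharp(\Sigma').\]
\end{enumerate}

Property (F3) restates \cite[Proposition 5.2]{khgfi} and \cite[Proposition 3.1]{gtri}. A generic homotopy consists of isotopies, twist moves, finger moves and their inverses. A move multiplies the map by $1-u^2\sim\lambda$ if it creates a positive double point, and otherwise leaves it unchanged.

The basis $u_I$ comes from the excision isomorphism $I'(U_l)\cong I'(U)^{\otimes l}$, which is natural for split cobordisms; see \cite[Section 5]{unknot} and \cite[Section 4.1]{gtri}. It is needed only for statements about $s^\sharp_I$.

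Finally, we state the case of the non-vanishing theorem that we will use.

\begin{thm}[{Kronheimer-Mrowka \cite[Section 5.4]{khgfi}}]\label{km}
Let $T=T_{n,q}$ be a right-handed torus knot, and let $G=(n-1)(q-1)/2$. There is an immersed annulus $A:U\to T$ with $p(A)=G$ such that the image of $\psi^\sharp(A)$ is not contained in $\lambda I'(T)$.
\end{thm}

In \cite{khgfi} the variable $u$ is called $t$, and the homology is defined with an auxiliary $3$-torus in place of a Hopf link; see \cite[Section 3.1]{gtri} and \cite[Section 5]{unknot} for the passage between the two. We have stated the theorem for $I^\sharp$, which is also the setting in which it is quoted in \cite{gong}.

\section{Rewriting the link invariants}

The next lemma expresses the invariants through fillings, and shows along the way that Definition \ref{defn} is independent of $\Sigma$. For the moment we allow $m(F)=\infty$; Proposition \ref{key} will exclude this.

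\begin{lemma}\label{parity}
Let $F$ be a filling of $L$. If $F$ is connected, then
\[g(F)+p(F)-m(F)=\begin{cases}s^\sharp_+(L)&\text{if $g(F)$ is even,}\\ s^\sharp_-(L)+1&\text{if $g(F)$ is odd.}\end{cases}\]
If $F$ has one component for each component of $L$, with genera $g_1,\dots,g_l$, then the same quantity equals $s^\sharp_I(L)+\nu(I)$, where $i_k=(-1)^{g_k}$.
\end{lemma}

\begin{proof}
Puncturing any component of $F$ writes it as $\Sigma\circ D$. The filling $\Sigma\circ H\circ H\circ D$ has two more handles on that component, and by (F2) its value of $m$ is $m(F)+2$. So adding two handles preserves $g+p-m$. By (F3), so does a homotopy relative to the boundary. Any two maps of a surface to $[0,1]\times\rr^3$ that agree on the boundary are related by such a homotopy. Hence $g+p-m$ depends only on the boundaries of the components of $F$ and the parities of their genera.

It remains to evaluate one filling of each type. Take $\Sigma$ as in Definition \ref{defn}, and cap each incoming unknot by $D$ or by $H\circ D$. By (F2), the first cap supplies $u_+$, while the second supplies $2u_-$ and adds one to the genus. This gives the stated values.
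\end{proof}

\section{Cobordism inequalities for closed braids}

\subsection{Bands and double points}

The quantity $e=2p-\chi$ is additive under composition of cobordisms. Since the maps $\psi^\sharp$ are $\qq[[\lambda]]$-linear, (F1) gives
\begin{equation}\label{mono}
m(\Sigma\circ F)\geq m(F)\geq0.
\end{equation}

We will use two cobordisms between closed braids.
\begin{itemize}
\item A \emph{band} inserts a letter $\sigma_i$ into a braid word. It is an oriented saddle, so it has $p=0$ and $e=1$.
\item A \emph{node} inserts $\sigma_i^2$, by changing the negative crossing in $\sigma_i^{-1}\sigma_i$. It is a union of annuli with one double point, which is positive, so it has $p=1$ and $e=2$.
\end{itemize}
In both cases $e$ is the increase in the exponent sum, and every component of the cobordism meets the outgoing link. Attaching either one to a filling thus produces a filling.

In the $n$-strand braid group $B_n$, let $\delta=\sigma_1\cdots\sigma_{n-1}$. The closure of $\delta^q$ is $T_{n,q}$. The full twist $\delta^n$ is central, and has the standard expression
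\begin{equation}\label{twist}
\delta^n=\sigma_1^2\,(\sigma_2\sigma_1^2\sigma_2)\cdots(\sigma_{n-1}\cdots\sigma_2\sigma_1^2\sigma_2\cdots\sigma_{n-1}).
\end{equation}

\subsection{The inequality for fillings}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\beta\in B_n$ be the braid. A positive stabilization preserves $w-n$, so we may assume $n\geq2$. Each $\sigma_i^{-1}\delta^n$ is a positive braid, because the central word $\delta^n$ may be cyclically permuted to begin with $\sigma_i$. So for $q=kn+1$ with $k$ large,
\[\delta^q=\beta\,\sigma_1^2\,\gamma\]
for some positive word $\gamma$. The closure is the knot $T=T_{n,q}$, and $G=(n-1)(q-1)/2$ satisfies $2G-1=q(n-1)-n$.

Extend $F$ to a filling of $T$ in two ways. For $F_0$, insert every letter of $\sigma_1^2\gamma$ by a band. For $F_1$, insert $\sigma_1^2$ by a node and $\gamma$ by bands. As fillings of a knot, both are connected, and
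\[2g(F_j)+2p(F_j)-1=e(F_j)=e(F)+q(n-1)-w.\]
In other words,
\begin{equation}\label{count}
g(F_j)+p(F_j)=G+\tfrac12\big(e(F)-(w-n)\big)\qquad(j=0,1).
\end{equation}
Since $p(F_1)=p(F_0)+1$, the genera of $F_0$ and $F_1$ have opposite parity.

By Theorem \ref{km} and (F2), one of the fillings $A\circ D$ and $A\circ H\circ D$ of $T$ has $m=0$. For that filling, $g+p-m\geq G$. By Lemma \ref{parity}, the same inequality holds for the $F_j$ whose genus has the same parity. For this $j$, \eqref{mono} and \eqref{count} give
\[m(F)\leq m(F_j)\leq g(F_j)+p(F_j)-G=\tfrac12\big(e(F)-(w-n)\big).\qedhere\]
\end{proof}

\begin{rmk}
The cobordism inequalities \cite[Theorems 1.2 and 1.4]{gong}, which we will not need, are \eqref{mono} rewritten by Lemma \ref{parity}. Let $\Sigma:L_1\to L_2$, where $L_j$ has $l_j$ components. If every component of $\Sigma$ meets $L_1$, then attaching $\Sigma$ to a connected filling raises $g+p$ by $(e(\Sigma)+l_1-l_2)/2$. Summing over the two parities gives $s^\sharp(L_2)-s^\sharp(L_1)\leq e(\Sigma)+l_1-l_2$. If $\Sigma$ is component-preserving, we get
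\[s^\sharp_I(L_2)+\nu(I)\leq s^\sharp_J(L_1)+\nu(J)+g(\Sigma)+p(\Sigma),\]
where $J$ differs from $I$ exactly at the components of $\Sigma$ of odd genus.
\end{rmk}

\section{Computations of $s^\sharp_\pm$}

All three parts of Theorem \ref{main} will come from the following observation.

\begin{lemma}\label{pair}
Suppose that $L$ has a connected embedded filling $F_0$ of genus $g$, and a connected filling $F_1$ of genus $g-1$ with $p(F_1)=1$. If $m(F_0)=m(F_1)=0$, then $s^\sharp_+(L)=g$, $s^\sharp_-(L)=g-1$ and $g=g_4(L)$.
\end{lemma}

\begin{proof}
The two genera have opposite parity, so Lemma \ref{parity} gives $s^\sharp_+(L)=s^\sharp_-(L)+1=g$. By the same lemma, any connected embedded filling $E$ has $g(E)=g+m(E)\geq g$.
\end{proof}

\subsection{Braids that contain a square}

A braid $\gamma\in B_n$ is quasi-positive if it is a product $\prod_{j=1}^k\omega_j\sigma_{i_j}\omega_j^{-1}$. Fill the closure of the trivial braid $\prod_j\omega_j\omega_j^{-1}$ by $n$ disjoint disks, and insert the letters $\sigma_{i_j}$ by bands. This gives an embedded filling $E_\gamma$ of the closure of $\gamma$, which is sharp because $e(E_\gamma)=k-n$. It is connected if the closure of $\gamma$ is a knot. It is also connected if every $\sigma_i$ occurs unconjugated as a factor, since the band of such a factor joins the $i$th disk to the $(i+1)$st.

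\begin{lemma}\label{square}
If $L$ is the closure of $\sigma_1^2\gamma$, where $\gamma$ is quasi-positive and $E_\gamma$ is connected, then $L$ satisfies the hypotheses of Lemma \ref{pair}.
\end{lemma}

\begin{proof}
Starting from $E_\gamma$, insert $\sigma_1^2$ by two bands to get $F_0$, and by a node to get $F_1$. Both are connected and sharp. Thus $g(F_1)=g(F_0)-1$, and $m(F_0)=m(F_1)=0$ by Proposition \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a) and (b)]
We first recall why the link of a singular point is the closure of $\delta^n\alpha$ for some $n\geq2$ and some quasi-positive $\alpha\in B_n$. For $T_{a,b}$ with $a\leq b$, simply take $n=a$ and $\alpha=\delta^{b-a}$. In general, let $n$ be the multiplicity, and choose coordinates in which the $y$-axis is not tangent to the curve. By Weierstrass preparation, the curve is
\[y^n+xc_1(x)y^{n-1}+\dots+x^nc_n(x)=0\]
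with $c_j$ holomorphic. Its link is the closure of the braid traced by the roots $y$ as $x$ goes around a small circle. These roots are $xz$, where $z^n+c_1(x)z^{n-1}+\dots+c_n(x)=0$. The braid $\alpha$ traced by the roots $z$ is quasi-positive: after a small perturbation of the $c_j$, each zero of the discriminant inside the circle contributes one conjugate of a generator \cite{rudolph83}. Multiplication by $x$ adds the full twist $\delta^n$.

Now \eqref{twist} gives $\delta^n\alpha=\sigma_1^2\gamma$ with $\gamma$ quasi-positive. If $n\geq3$, every generator occurs as a factor of $\gamma$. If $n=2$, then $\gamma=\sigma_1^k$, and $k\geq1$ unless $L$ is the Hopf link. So $E_\gamma$ is connected, and Lemmas \ref{square} and \ref{pair} prove (a).

For (b), write the algebraic knot as the closure of $\sigma_1^2\gamma\in B_n$ as above. Take a quasi-positive braid for the other summand, and let $\gamma'$ be the result of replacing each $\sigma_i$ in it by $\sigma_{i+n-1}$. The connected sum is the closure of $\sigma_1^2\gamma\gamma'$. The quasi-positive braid $\gamma\gamma'$ induces the same permutation as $\sigma_1^2\gamma\gamma'$, so its closure is a knot, and the same two lemmas apply.
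\end{proof}

\subsection{Links that bound nodal complex curves}

In part (c), the curve is $C=\{f=0\}\cap B$, where $f$ is reduced and its zero set is transverse to $\partial B$. We allow $f$ to be a polynomial and $B$ any smoothly embedded closed ball, or $B$ to be round and $f$ holomorphic near $B$. Either way, $f$ is a uniform limit of polynomials near $B$. Irreducibility in $B$ means that $C$ is connected as an immersed surface.

\begin{proof}[Proof of Theorem \ref{main}(c)]
Let $F_1=C$. Its double point is positive, since $C$ is complex. For small $\epsilon\neq0$, the curve $F_0=\{f=\epsilon\}\cap B$ is obtained from $C$ by replacing the two disks at the double point with an annulus. It is connected and embedded, and $g(F_0)=g(F_1)+1$. By Lemma \ref{pair}, it suffices to show that $m(F_0)=m(F_1)=0$.

Approximate $f-\epsilon$ by a polynomial $Q$, generic of its degree $d$, so that its projective curve is smooth and transverse to the line at infinity. After small isotopies we may assume that $F_0=\{Q=0\}\cap B$ and $\partial F_0=\partial F_1$. The part $X$ of $\{Q=0\}$ in a large round ball $B'$ is connected, of genus $(d-1)(d-2)/2$. Its boundary is $T_{d,d}$, the closure of $\delta^d\in B_d$. Thus $e(X)=d(d-1)-d$, and $X$ is sharp.

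The region between $\partial B$ and $\partial B'$ is diffeomorphic to $[0,1]\times S^3$, so $X=Z\circ F_0$ for a cobordism $Z$. The surface $Z\circ F_1$ is also connected and has the same value of $e$, so it too is a sharp filling. By \eqref{mono} and Proposition \ref{key}, $m(F_j)\leq m(Z\circ F_j)=0$ for $j=0,1$.
\end{proof}

\subsection{Quasi-positive knots}

\begin{proof}[Proof of Proposition \ref{qp}]
Let $K$ be the closure of a quasi-positive braid $\gamma$, and let $h$ be the genus of $E_\gamma$, so that $w-n=2h-1$. Proposition \ref{key} says that every filling $F$ of $K$ has $g(F)+p(F)-m(F)\geq h$. In particular, $h=g_4(K)$. The left side equals $h$ for $E_\gamma$, and is at most $h+1$ for $E_\gamma$ with one handle added. Now apply Lemma \ref{parity} to these two fillings.
\end{proof}

\section{Computations of $s^\sharp_I$ for torus links}

Here we need only exhibit a sharp filling whose components have genera of prescribed parities.

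\begin{proof}[Proof of Theorem \ref{torus}]
Let $h=(a-1)(b-1)/2$. The link $T_{ad,bd}$ is the closure of $\delta^{bd}\in B_{ad}$. Its components $K_1,\dots,K_d$ are copies of $T_{a,b}$ with pairwise linking number $ab$. All crossings are positive, so $K_j$ passes under $K_k$ exactly $ab$ times when $j\neq k$. Changing these crossings for all $j<k$ puts the components at different heights, and so splits them. Read backwards, this is a cobordism from the split union to $T_{ad,bd}$, consisting of $d$ annuli with $ab\binom d2$ positive double points.

By the proof of Theorem \ref{main}(a), the knot $T_{a,b}$ has sharp fillings with $(g,p)=(h,0)$ and $(g,p)=(h-1,1)$. Both have $e=ab-a-b$. Fill the $k$th component of the split union by the one of even genus if $i_k=1$, and by the one of odd genus if $i_k=-1$. Attaching the annuli gives a filling $F$ of $T_{ad,bd}$ with
\[e(F)=d(ab-a-b)+abd(d-1)=bd(ad-1)-ad.\]
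This is $w-n$ for the braid $\delta^{bd}\in B_{ad}$, so $m(F)=0$ by Proposition \ref{key}. Lemma \ref{parity} gives
\[s^\sharp_I(T_{ad,bd})+\nu(I)=g(F)+p(F)=dh+ab\binom d2.\qedhere\]
\end{proof}

\begin{rmk}\label{slip}
For odd $h$, the arXiv version of \cite[Theorem 1.9]{gong} displays the value $dh+d+ab\binom d2-3\nu(I)$. For the trefoil this would give $(s^\sharp_+,s^\sharp_-)=(2,-1)$, whereas \cite[Lemma 1.5]{gong} gives $(1,0)$. The discrepancy is only one of bookkeeping: the orders of divisibility found in Gong's proof lead to the formula of Theorem \ref{torus}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{disst} A. Daemi, H. Imori, K. Sato, C. Scaduto and M. Taniguchi, \emph{Instantons, special cycles and knot concordance}, Geom. Topol. \textbf{29} (2025), 4189--4298. Numbering as in arXiv:2209.05400.

\bibitem{gong} S. Gong, \emph{On the Kronheimer-Mrowka concordance invariant}, J. Topol. \textbf{14} (2021), 1--28. Numbering as in arXiv:1908.05018.

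\bibitem{iida} N. Iida, \emph{Bennequin-Plamenevskaya-Shumakovitch type inequalities for Kronheimer-Mrowka's concordance invariant}, arXiv:2309.00415.

\bibitem{obstruction} P. B. Kronheimer, \emph{An obstruction to removing intersection points in immersed surfaces}, Topology \textbf{36} (1997), 931--962.

\bibitem{gtes} P. B. Kronheimer and T. S. Mrowka, \emph{Gauge theory for embedded surfaces, I}, Topology \textbf{32} (1993), 773--826.

\bibitem{unknot} P. B. Kronheimer and T. S. Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{113} (2011), 97--208.

\bibitem{khgfi} P. B. Kronheimer and T. S. Mrowka, \emph{Knot homology groups from instantons}, J. Topol. \textbf{4} (2011), 835--918.

\bibitem{gtri} P. B. Kronheimer and T. S. Mrowka, \emph{Gauge theory and Rasmussen's invariant}, J. Topol. \textbf{6} (2013), 659--674.

\bibitem{rasmussen} J. Rasmussen, \emph{Khovanov homology and the slice genus}, Invent. Math. \textbf{182} (2010), 419--447.

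\bibitem{rudolph83} L. Rudolph, \emph{Algebraic functions and closed braids}, Topology \textbf{22} (1983), 191--202.

\bibitem{rudolph93} L. Rudolph, \emph{Quasipositivity as an obstruction to sliceness}, Bull. Amer. Math. Soc. \textbf{29} (1993), 51--59.

\end{thebibliography}

\end{document}
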